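\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Instability of a solitary wave through exciting phonon pairs on every long Fermi-Pasta-Ulam ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability of a solitary wave of arbitrary amplitude is studied analytically on a Fermi-Pasta-Ulam ring of $N$ particles. We prove that, at every supersonic speed, the single-humped wave of the $\beta$ model is linearly and orbitally unstable for all sufficiently large $N$. The same holds for every hardening potential that differs from the Toda potential at fourth order. A wave that is stable on the infinite chain is destabilized on the ring by pairs of phonons, which it amplifies on each round trip. The amplitude of this process is shown to be nonzero by an exact computation in the tail of the wave. As a result, a positive fraction of the Floquet multipliers lies outside the unit circle. The limits of this fraction and of $N$ times the largest growth rate are expressed through one scattering coefficient of the infinite chain.
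\end{abstract}

\maketitle

\section{introduction}
The study of nonlinear lattice waves began with the numerical experiment of Fermi, Pasta, and Ulam (FPU)~\cite{FPU}, which led Zabusky and Kruskal to the soliton~\cite{ZK}. Toda then found a chain with explicit solitons~\cite{Toda}. Integrability is not needed for such pulses to exist: supersonic solitary waves occur in a wide class of anharmonic chains~\cite{FW,Herrmann}.

Most stability results concern the infinite chain. Stability has been proved there for waves of low energy~\cite{FP}, for Toda solitons~\cite{MP}, and for waves of high energy in singular potentials~\cite{HM}. Changes of stability have been related to extrema of the energy as a function of the speed~\cite{CKVX}. Less is known on a ring. Driscoll and O'Neil studied instabilities of periodic waves by simulation and through the modified Korteweg-de Vries equation~\cite{DO}. Yuan, Wang, Chu, Xia, and Zheng~\cite{Yuan} simulated an energetic solitary wave on an FPU-$\beta$ ring of 100 particles. They saw it excite an extended wave, which they fitted by a cnoidal wave, and eventually collapse. Weak oscillatory instabilities also appear in Floquet computations for FPU pulses, where they have been regarded as spurious~\cite{VT}. Similar finite-size instabilities are known for breathers and other solitons, and are attributed to collisions of extended modes of opposite Krein signature~\cite{MA,JK,JKC}. Such a collision produces growth only if the two modes are coupled. These works do not determine for which speeds and ring sizes an FPU wave is unstable.

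Here we prove that the loss of stability observed in Ref.~\cite{Yuan} occurs at every supersonic speed and on every sufficiently long ring, and we find its asymptotic strength. No small-amplitude or continuum approximation is made. The argument has three parts. First, the solitary wave mixes a phonon of positive frequency with one of negative frequency. Second, the mixing amplitude cannot vanish identically, because an analytic continuation of it has a pole whose residue measures the departure from the Toda lattice. Third, the Floquet problem on the ring reduces to a $2\times2$ determinant, whose zeros can be counted and located as $N\to\infty$.

\section{model and method}
We take the Hamiltonian $H=\sum_n[p_n^2/2+V(u_{n+1}-u_n)]$. The strains $r_n=u_{n+1}-u_n$ obey $\ddot r_n=\Delta V'(r_n)$, where $\Delta$ is the second difference with unit step. The potential is smooth, and we assume throughout that
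\begin{equation}
V'(r)=r+\alpha r^2+\beta r^3+O(r^4),\qquad 3\beta\neq2\alpha^2 .
\label{pot}
\end{equation}
The Toda force $(e^{2\alpha r}-1)/2\alpha$ has $3\beta=2\alpha^2$. The FPU-$\beta$ model of Ref.~\cite{Yuan} becomes $V'(r)=r+r^3$ after rescaling.

By a solitary wave we mean a solution $r_n=R(n-ct)$ with $c>1$, where $R$ is even, positive, nonincreasing for $x>0$, tends to zero at infinity, and satisfies
\begin{equation}
c^2R=\Lambda*V'(R),\qquad \Lambda(x)=\max(1-|x|,0).
\label{profile}
\end{equation}
We assume that the springs harden along the wave,
\begin{equation}
W(x)=V''(R(x))-1\ge0 .
\end{equation}
This is automatic in the $\beta$ model. The wave is fixed from now on, and constants may depend on it.

Write $\hat f(z)=\int e^{-zx}f(x)\,dx$ and $s(z)=2\sinh(z/2)$, so that $\hat\Lambda=s^2/z^2$. Let $\kappa>0$ solve $s(\kappa)=c\kappa$. Since $|\hat\Lambda(z)|<\hat\Lambda(\re z)$ for nonreal $z$,
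\begin{equation}
|s(z)/z|\le c\quad\text{for }|\re z|\le\kappa,\qquad\text{with equality only at }z=\pm\kappa .
\label{strip}
\end{equation}
With $h(r)=V'(r)-r$, Eq.~(\ref{profile}) is equivalent to
\begin{equation}
R=G_0*h(R),\qquad G_0=\sum_{m\ge1}c^{-2m}\Lambda^{*m},\qquad \hat G_0=g_0=\frac{s^2}{c^2z^2-s^2}.
\label{fixed}
\end{equation}
The kernel $G_0$ is positive, symmetric decreasing, and $O(e^{-\kappa'|x|})$ for every $\kappa'<\kappa$.

\emph{Existence.} Single-humped waves are constructed for general convex potentials in Ref.~\cite{Herrmann}. In the $\beta$ model, a standard variational argument gives one for each prescribed $c>1$. Maximize $\int f\,(G_0*f)$ on the unit ball of $L^{4/3}$. By the Riesz rearrangement inequality, a maximizing sequence $f_n$ can be taken nonnegative and symmetric decreasing. The functions $G_0*f_n$ are then symmetric decreasing, equicontinuous, and bounded in $L^\infty$ and $L^{4/3}$. Hence they are at most $C(1+|x|)^{-3/4}$, and a subsequence converges in $L^4$. The maximum $M>0$ is therefore attained at a weak limit $f$, which obeys $G_0*f=Mf^{1/3}$. Then $R=M^{-1/2}f^{1/3}$ solves Eq.~(\ref{fixed}).

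\emph{The tail.} Regard Eq.~(\ref{fixed}) as a linear equation for $R$ with coefficient $h(R)/R$, and split this coefficient into a compactly supported part and a small part. The Neumann series for the small part converges both in $L^\infty$ and in $L^\infty$ with weight $e^{\kappa'|x|}$. Thus $R=O(e^{-\kappa'|x|})$ for all $\kappa'<\kappa$, and $\widehat{h(R)}$ is analytic for $|\re z|<2\kappa$. By Eq.~(\ref{strip}), the only poles of $g_0$ in a strip slightly wider than $|\re z|\le\kappa$ are the simple poles $\pm\kappa$. Shifting the contour in the inversion formula gives, for some $\varepsilon\in(0,\kappa)$,
\begin{equation}
R=Ae^{-\kappa|x|}+O(e^{-(\kappa+\varepsilon)|x|}),\qquad
W=2\alpha Ae^{-\kappa|x|}+O(e^{-(\kappa+\varepsilon)|x|}).
\label{tail}
\end{equation}
Here $A\ne0$, because $A$ is a nonzero multiple of $\int e^{\kappa x}h(R)\,dx>0$.

Up to $O(e^{-(2\kappa+\varepsilon)|x|})$, we now have $h(R)=\alpha A^2e^{-2\kappa|x|}$ and $W-2\alpha R=3\beta A^2e^{-2\kappa|x|}$. Since $\hat R=g_0\widehat{h(R)}$, the function $\hat W$ extends meromorphically to $|\re z|<2\kappa+\varepsilon$. It has no pole on the interval $(-2\kappa,-\kappa)$, and
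\begin{equation}
\lim_{z\to-2\kappa}(z+2\kappa)\hat W(z)=A^2\big[3\beta+2\alpha^2g_0(2\kappa)\big].
\label{resW}
\end{equation}

\emph{The wave on the ring.} We first check that $f\mapsto f-G_0*(Wf)$ is invertible on even bounded functions. We use the classical compound-kernel argument of total positivity~\cite{Karlin}; see Ref.~\cite{Albert} for its role in solitary wave theory. Consider the operator on $L^2$ with kernel
\[
T(x,y)=c^{-2}\sqrt{1+W(x)}\,\Lambda(x-y)\sqrt{1+W(y)} .
\]
It is positive semidefinite, its spectrum above $c^{-2}$ is discrete, and $\sqrt{1+W}R'$ is an eigenfunction with eigenvalue $1$. The Perron-Frobenius theorem~\cite{RS} states that if the norm of a positive semidefinite operator with a nonnegative irreducible kernel is an eigenvalue, then it is simple and has a positive eigenfunction. So the top eigenvalue $\mu_0$ of $T$ has a positive even eigenfunction $f_0$, and the next one obeys $1\le\mu_1<\mu_0$.

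On antisymmetric functions, $T\otimes T$ has norm $\mu_0\mu_1$ and acts on the domain $x_1<x_2$ with kernel $\det[T(x_i,y_j)]$. This kernel is nonnegative because $\Lambda$ is log-concave. It is irreducible because it is continuous and positive on the diagonal. Hence $\mu_1$ is simple, and its eigenfunction can be chosen with $f_0(x_1)f_1(x_2)>f_1(x_1)f_0(x_2)$ for almost all $x_1<x_2$. Thus $f_1/f_0$ is increasing. Having a definite parity, $f_1$ is odd and positive for $x>0$. It is not orthogonal to $\sqrt{1+W}R'$, so $\mu_1=1$.

A bounded solution of $f=G_0*(Wf)$ decays exponentially and satisfies $c^2f=\Lambda*[(1+W)f]$. It is therefore a multiple of the odd function $R'$. The Fredholm alternative gives the claimed invertibility.

Let $I=[-N/2,N/2]$, and consider for even bounded $f$ the equation
\[
f-G_0*[1_Ih(f)]-1_I\sum_{m\ne0}G_0(\cdot+mN)*[1_Ih(f)]=0 .
\]
Fix $0<\nu<\kappa/2$. At $f=R$ the left side is $O(e^{-\nu N})$, and its derivative differs from the invertible operator above by $O(e^{-\nu N})$. The derivative is Lipschitz near $R$, uniformly in $N$. For large $N$, the contraction principle gives a locally unique solution. Its restriction to $I$ extends to an $N$-periodic solution $R_N$ of Eq.~(\ref{profile}), with
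\begin{equation}
\sup_I|R_N-R|=O(e^{-\nu N}).
\label{RN}
\end{equation}
We call $r_n=R_N(n-ct)$ the solitary wave on the ring. Up to an exponentially small correction, it is obtained by cutting out $N$ bonds around the pulse and joining the ends without adding strain.

We fix the total stretch $\sum r_n$ and remove the center of mass, which leaves a phase space of dimension $2N-2$. The linearized flow over the time $1/c$, followed by a shift back by one site, is a real symplectic map $\mathcal M$. We write its eigenvalues, the Floquet multipliers, as $e^{\lambda/c}$ with $|\im\lambda|\le\pi c$, and call $\lambda$ an exponent. The exponents are symmetric about both axes. An eigenvector corresponds to a strain perturbation $e^{\lambda t}Y(n-ct)$. Thus $\lambda\ne0$ is an exponent exactly when
\begin{equation}
(\lambda-c\partial_x)^2Y=\Delta[V''(R_N)Y]
\label{floquet}
\end{equation}
has a nonzero $N$-periodic solution. The constraint on the stretch holds automatically, since the sum of the perturbed strains is affine in $t$ and $e^{\lambda/c}\neq1$. We call $\lambda$ a \emph{growing mode of the infinite chain} if $\re\lambda>0$ and Eq.~(\ref{floquet}), with $R$ in place of $R_N$, has a nonzero bounded solution.

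\emph{Phonon scattering.} Put $\phi_\pm(z)=cz\mp s(z)$ and
\begin{equation}
g_\lambda(z)=\frac{s^2}{(cz-\lambda)^2-s^2}
=\frac s2\left[\frac1{\phi_+(z)-\lambda}-\frac1{\phi_-(z)-\lambda}\right].
\end{equation}
On the infinite chain the linearized equation reads $Y=g_\lambda(\partial_x)(WY)$, up to free phonons. For $\lambda=i\Omega$ there are two such phonons, $e^{iq_\pm x}$, given by
\begin{equation}
cq_\pm\mp2\sin(q_\pm/2)=\Omega,\qquad
v_\pm=\frac{d\Omega}{dq_\pm}=c\mp\cos(q_\pm/2)>0 .
\label{q}
\end{equation}
The pulse overtakes them at the relative speeds $v_\pm$. For $0<\Omega\le\pi c$ both wave numbers lie in $(0,2\pi)$, and $q_++q_-=2\pi$ at $\Omega=\pi c$.

Choose $a\in(0,\nu/4)$ small, and then a thin rectangle $\Sigma=\{|\re\lambda|<\ell_0,\ |\im\lambda|<2\pi c\}$. For $\lambda\in\Sigma$, each equation $\phi_\pm(z)=\lambda$ has exactly one root $z_\pm(\lambda)$ in $|\re z|\le2a$. These roots are analytic, $|\re z_\pm|\le a/2$, and $\re z_\pm$ has the sign of $\re\lambda$. Let $G_\lambda$ and $\tilde G_\lambda$ be the integrals $(2\pi i)^{-1}\int g_\lambda(z)e^{zx}dz$ along $\re z=-2a$ and $\re z=2a$, respectively. Then
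\begin{equation}
|G_\lambda|\le Ce^{-2ax},\quad |\tilde G_\lambda|\le Ce^{2ax},\quad
\tilde G_\lambda-G_\lambda=\sum_{j=\pm}\rho_je^{z_jx},\quad
\rho_\pm=\pm\frac{s(z_\pm)}{2\phi_\pm'(z_\pm)} .
\label{green}
\end{equation}
For $\re\lambda>0$ the contour for $G_\lambda$ can be moved to the imaginary axis, which continues $G_\lambda$ to the right half plane. It decays exponentially in both directions, uniformly for $\re\lambda\ge\ell>0$, and $\sup|G_\lambda|\to0$ as $\re\lambda\to\infty$.

Let $\mathcal X$ be the space with norm $\sup e^{-a|x|}|Y(x)|$. The operators $K_\lambda Y=G_\lambda*(WY)$ are compact on $\mathcal X$, analytic in $\lambda$, and small for large $\re\lambda$. By the analytic Fredholm theorem~\cite{RS}, $(1-K_\lambda)^{-1}$ is meromorphic on the union of $\Sigma$ and the right half plane. Its poles with $\re\lambda>0$ are the growing modes of the infinite chain, and only finitely many have $|\im\lambda|\le\pi c$. We call $\Omega\in(0,\pi c]$ \emph{regular} if $i\Omega$ is not a pole. All but finitely many frequencies are regular.

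For $\lambda\in\Sigma$ define the meromorphic functions
\begin{equation}
\psi_k=(1-K_\lambda)^{-1}e^{z_kx},\qquad
S_{jk}=\delta_{jk}-\rho_j\int e^{-z_jx}W\psi_k\,dx .
\label{S}
\end{equation}
Equation~(\ref{green}) gives
\begin{equation}
\psi_k=e^{z_kx}+G_\lambda*(W\psi_k)=\sum_jS_{jk}e^{z_jx}+\tilde G_\lambda*(W\psi_k).
\label{two}
\end{equation}
So $S$ maps the phonon amplitudes ahead of the pulse to those behind it.

At a regular frequency, $\rho_j=i\tau_j$ with $\tau_\pm=\pm\sin(q_\pm/2)/v_\pm$, and $\overline{G_\lambda(-x)}=\tilde G_\lambda(x)$. Let $\psi=\sum\xi_k\psi_k$ and $F_j=\int e^{-z_jx}W\psi\,dx$. Multiply $\psi=\sum\xi_ke^{z_kx}+G_\lambda*(W\psi)$ by $W\bar\psi$, integrate, and take the imaginary part. This gives $\sum_j[2\im(\bar F_j\xi_j)-\tau_j|F_j|^2]=0$, which says that $S$ preserves $\sum_j|\xi_j|^2/\tau_j$. Since $\tau_+>0>\tau_-$, the matrix $S$ is diagonally conjugate to an element of $U(1,1)$. Hence
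\begin{equation}
S_{\pm\pm}=e^{i\delta_\pm}\cosh\gamma,\qquad
S_{+-}S_{-+}=e^{i(\delta_++\delta_-)}\sinh^2\gamma ,
\label{gamma}
\end{equation}
with real phases $\delta_\pm$. The coefficient $\gamma(\Omega)\ge0$ vanishes exactly when $S_{+-}$ does. It measures the amplification of the phonon pair in one passage of the pulse.

\section{unstable behavior of the solitary wave}
We can now state the results.

\begin{theorem}
For every solitary wave there is an $N_0$ such that, for all $N\ge N_0$, the wave on the ring has an exponent with positive real part and is orbitally unstable, even within its own energy surface. In particular, this holds in the FPU-$\beta$ model at every speed $c>1$.
\end{theorem}

For the quantitative statement, define $\eta\in(0,\kappa)$ and $\lambda_*>0$ by
\begin{equation}
\sinh(\eta/2)=\tanh(\kappa/2),\qquad \lambda_*=c\,[\kappa\cosh(\eta/2)-\eta].
\label{star}
\end{equation}
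At a regular frequency put $b=\tanh(\gamma/2)$, and let $\Gamma(\Omega)\ge0$ solve
\begin{equation}
\tanh\frac{\Gamma}{2v_+}\,\tanh\frac{\Gamma}{2v_-}=b^2 .
\label{Gamma}
\end{equation}

\begin{theorem}
Suppose that the single number $\lambda_*$ is not a growing mode of the infinite chain. This holds for every wave of the FPU-$\beta$ model with $c\ge2$. Then $\gamma(\Omega)>0$ for all but finitely many $\Omega\in(0,\pi c]$, and the following limits hold.

(i) The number $U_N$ of multipliers outside the unit circle, counted with multiplicity, obeys
\begin{equation}
\lim_{N\to\infty}\frac{U_N}{N}=\frac1{\pi^2}\int_0^{\pi c}\!d\Omega\int_0^\pi\!d\theta\,
\min\left\{\frac1{v_-},\ \frac{b^2}{v_+(\sin^2\theta+b^4\cos^2\theta)}\right\}>0 .
\label{count}
\end{equation}

(ii) For every sufficiently small $\ell>0$ and every closed interval $J\subset[0,\pi c]$ of positive length, the exponents obey
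\begin{equation}
\lim_{N\to\infty}N\max\{\re\lambda:\ \im\lambda\in J,\ \re\lambda\le\ell\}=\sup_J\Gamma\in(0,\infty].
\label{rate}
\end{equation}
The supremum is over regular frequencies, and it is finite if all of $J$ is regular. If the infinite chain has no growing mode, the restriction $\re\lambda\le\ell$ can be dropped.
\end{theorem}

We first show that $\gamma>0$, then pass to the ring, and finally check the assertion about $c\ge2$.

\emph{The phonon pairs are coupled.} Assume that $\lambda_*$ is not a growing mode, and suppose that $\gamma$ vanishes at infinitely many frequencies. Then the meromorphic function $S_{+-}$ vanishes identically. We derive a contradiction by continuing this identity to imaginary wave numbers, where it can be tested on the tail of the wave.

Write $\zeta(\lambda)=z_-(\lambda)$ and $\psi=\psi_-$. Since $\phi_-'>0$ on the real line, $\zeta$ continues analytically along $0\le\lambda<2c\kappa$, where it increases from $0$ toward $\kappa$. Near this segment $We^{\zeta x}$ is integrable, so $\psi$ continues meromorphically as
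\[
\psi=e^{\zeta x}+\chi,\qquad \chi=(1-K_\lambda)^{-1}\big[G_\lambda*(We^{\zeta x})\big].
\]
For $\re\lambda>0$ the function $\chi=G_\lambda*(W\psi)$ is bounded in $x$. All estimates below are locally uniform in $\lambda$ away from the isolated poles. Define
\begin{equation}
F(\lambda,z)=\int e^{-zx}W(x)\psi(x,\lambda)\,dx,\qquad f(z)=F(\phi_+(z),z).
\end{equation}
Our supposition means that $f=0$ near $z=0$. We carry this identity in three steps to the point $z=-\kappa-\eta$.

First, let $0<z<\kappa$. Then $\lambda=\phi_+(z)>0$, and $0<\zeta<z$ because $\phi_+(z)<\phi_-(z)$. The integrand of $F$ is $O(e^{(\zeta-z-\kappa)x})$ as $x\to+\infty$ and $O(e^{(\kappa-z)x})$ as $x\to-\infty$. So $f$ is meromorphic near $(0,\kappa)$ and vanishes there.

Second, we pass from $\kappa$ to $-\kappa$, using $\phi_+(\pm\kappa)=0$. Let $\lambda$ lie in a small punctured disk about $0$. Since $S_{+-}=0$, Eq.~(\ref{two}) gives $\psi=e^{\zeta x}+O(e^{-2ax})$ as $x\to+\infty$ and $\psi=S_{--}e^{\zeta x}+O(e^{2ax})$ as $x\to-\infty$. By Eq.~(\ref{tail}), the product $[(z-\zeta)^2-\kappa^2]F(\lambda,z)$ extends holomorphically, in both variables, to a strip $|\re z|<\kappa+\varepsilon_1$ with $\varepsilon_1>0$. The function $z-\zeta(\phi_+(z))$ has derivative $[1+\cosh(\kappa/2)]/(c+1)\ne0$ at $z=\pm\kappa$. Hence $f$ is holomorphic in punctured disks about $\pm\kappa$. By the first step it vanishes in the disk about $\kappa$.

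The symmetry $g_{-\lambda}(-z)=g_\lambda(z)$ gives $\tilde G_\lambda(-x)=G_{-\lambda}(x)$. Also, $\zeta$ is odd and $W$ is even. Replacing $x$ by $-x$ in the second form of Eq.~(\ref{two}) therefore yields
\[
\psi(-x,\lambda)=S_{--}(\lambda)\psi(x,-\lambda),\qquad
F(\lambda,-z)=S_{--}(\lambda)F(-\lambda,z).
\]
Since $\phi_+$ is odd, $f(-z)=S_{--}(-\phi_+(z))f(z)$ for $z$ near $\kappa$. So $f$ vanishes near $-\kappa$ as well.

Third, let $z$ decrease from $-\kappa$. Then $\lambda=\phi_+(z)$ and $\zeta$ increase from zero, and $z-\zeta$ decreases from $-\kappa$. Equation~(\ref{star}) is equivalent to
\begin{equation}
\phi_+(-\kappa-\eta)=\phi_-(\kappa-\eta)=\lambda_* .
\end{equation}
So $z-\zeta$ reaches $-2\kappa$ exactly at $z=-\kappa-\eta$, where $\lambda=\lambda_*$ and $\zeta=\kappa-\eta$.

For $\lambda>0$ and $-\kappa\le\re z'\le0$, Eq.~(\ref{strip}) gives $|\lambda-cz'|>c|z'|\ge|s(z')|$. Thus $g_\lambda$ has no pole in this strip, and $|G_\lambda(x)|\le C\min(1,e^{-\kappa x})$. The same is true for nearby complex $\lambda$. Because $\chi$ is bounded, Eq.~(\ref{tail}) gives $W\psi=e^{(\zeta-\kappa)x}[2\alpha A+O(e^{-\varepsilon_2x})]$ on the whole line, for $0<\varepsilon_2<\min(\varepsilon,\re\zeta)$. Convolution with $G_\lambda$ yields
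\begin{equation}
\chi(x)=e^{(\zeta-\kappa)x}\big[2\alpha A\,g_\lambda(\zeta-\kappa)+O(e^{-\varepsilon_2x})\big].
\label{chi}
\end{equation}
The formula
\[
F(\lambda,z)=\hat W(z-\zeta)+\int e^{-zx}W\chi\,dx
\]
therefore continues $F$ leftward in $z$ as long as $\re(z-\zeta)>-2\kappa$. For small $\lambda>0$ it agrees with the continuation in the second step, by uniqueness. So $f$ is meromorphic near $(-\kappa-\eta,-\kappa)$ and vanishes there.

By assumption, $\chi$ has no pole at $\lambda_*$. Equations~(\ref{tail}), (\ref{resW}), and (\ref{chi}) then give
\[
\lim_{z\downarrow-\kappa-\eta}(z-\zeta+2\kappa)f(z)
=A^2\big[3\beta+2\alpha^2g_0(2\kappa)+4\alpha^2g_{\lambda_*}(-\eta)\big].
\]
Using $c\kappa=2\sinh(\kappa/2)$ and $\lambda_*+c\eta=2\sinh(\kappa/2)\cosh(\eta/2)$, we find
\[
g_0(2\kappa)=-\coth^2(\kappa/2),\qquad g_{\lambda_*}(-\eta)=\frac1{2\sinh^2(\kappa/2)} .
\]
The dependence of the bracket on the speed cancels, and
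\begin{equation}
\lim_{z\downarrow-\kappa-\eta}(z-\zeta+2\kappa)f(z)=A^2(3\beta-2\alpha^2)\ne0 .
\label{residue}
\end{equation}
This contradicts $f=0$. Hence $\gamma$ has only finitely many zeros.

\emph{Reduction on the ring.} Put $W_N=1_I[V''(R_N)-1]$. By Eq.~(\ref{RN}) and the choice of $a$, the integral $\int|W_N-W|e^{3a|x|}dx$ is exponentially small in $N$. For $\re\lambda>0$, periodic solutions of Eq.~(\ref{floquet}) correspond to solutions on $I$ of $Y=G^N_\lambda*(W_NY)$, where $G^N_\lambda=\sum_mG_\lambda(\cdot+mN)$.

Consider first $\re\lambda\ge\ell>0$. Extend the equation to the whole line by keeping only the term $m=0$ for $x\notin I$. Since $G_\lambda$ decays exponentially, this gives an analytic family of compact operators that converges uniformly to $K_\lambda$ on $\mathcal X$. Two consequences follow. A closed subset of this half plane with $|\im\lambda|\le\pi c$ that contains no growing mode of the infinite chain contains no exponent for large $N$. Conversely, every growing mode is approached, modulo $2\pi ic$, by exponents as $N\to\infty$. Otherwise, along a subsequence, the inverse operators would be analytic in a small disk about the mode and uniformly bounded on its boundary. The maximum principle would then make $1-K_\lambda$ invertible at the center.

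Near the imaginary axis, we insert Eq.~(\ref{green}) in the terms with $m<0$ and sum the geometric series. For $|x|\le N$,
\begin{align}
G^N_\lambda(x)&=G_\lambda(x)-\sum_j\frac{\rho_je^{z_jx}}{e^{z_jN}-1}+E_N(x),\nonumber\\
E_N(x)&=\sum_{m\ge1}\big[G_\lambda(x+mN)+\tilde G_\lambda(x-mN)\big]=O(e^{-2a(N-|x|)}).
\end{align}
By analytic continuation of its Fourier series, this is the periodic kernel for every $\lambda\in\Sigma$ with $e^{z_\pm N}\ne1$. Set $K_{\lambda,N}Y=G_\lambda*(W_NY)+1_I[E_N*(W_NY)]$. Then $\|K_{\lambda,N}-K_\lambda\|$ is exponentially small, and the Floquet problem becomes
\begin{equation}
Y=K_{\lambda,N}Y+\sum_j\xi_je^{z_jx},\qquad
(e^{z_jN}-1)\xi_j=-\rho_j\int e^{-z_jx}W_NY\,dx .
\label{system}
\end{equation}
Wherever $\|(1-K_\lambda)^{-1}\|$ is bounded by a fixed power of $N$, the first equation can be solved for $Y$. There, $\lambda$ is an exponent if and only if
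\begin{equation}
\det\big[S^N(\lambda)-\operatorname{diag}(e^{z_+N},e^{z_-N})\big]=0 .
\label{det}
\end{equation}
Here $S^N$ is defined by Eq.~(\ref{S}) with $K_{\lambda,N}$ and $W_N$, and $S^N-S$ is exponentially small.

Let $\Omega$ range over a compact set of regular frequencies, and put $\lambda=i\Omega+w/N$ with $w$ bounded. Then $z_\pm N=iq_\pm N+w/v_\pm+O(1/N)$. By Eq.~(\ref{gamma}), the determinant equals $e^{i(\delta_++\delta_-)}D(w)+O(1/N)$, where
\begin{equation}
D=X_+X_--(X_++X_-)\cosh\gamma+1,\qquad
X_\pm=e^{w/v_\pm+2i\theta_\pm},\qquad
\theta_\pm=\tfrac12(Nq_\pm-\delta_\pm)\bmod\pi .
\label{D}
\end{equation}
The equation $D=0$ can be written as
\begin{equation}
(1-X_+)(1-X_-)=b^2(1+X_+)(1+X_-).
\label{secular}
\end{equation}
Since $|1-X|\ge|1+X|\tanh(\frac12|\ln|X||)$, all zeros of $D$ satisfy $|\re w|\le\Gamma(\Omega)$. For $\theta_+=\theta_-=0$, the point $w=\Gamma(\Omega)$ is a zero.

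The phases $\theta_\pm$ become independent and uniformly distributed as $N\to\infty$. Indeed, $v_+$ increases and $v_-$ decreases with $\Omega$. So for integers $(m_+,m_-)\ne(0,0)$, the analytic function $m_+q_++m_-q_-$ is not constant. By the Riemann-Lebesgue lemma, the integral of $e^{iN(m_+q_++m_-q_-)}$ against any integrable function of $\Omega$ tends to zero. Hence the image of $d\Omega$ under $\Omega\mapsto(\Omega,\theta_+,\theta_-)$ converges weakly to
\begin{equation}
\pi^{-2}\,d\Omega\,d\theta_+\,d\theta_- .
\label{equi}
\end{equation}
This is why no large ring size escapes the instability.

\emph{The growth rate.} Let $\Omega_0$ be a regular interior point of $J$ with $\gamma>0$. By Eq.~(\ref{equi}) there are frequencies $\Omega_N\to\Omega_0$ at which $\theta_\pm\to0$. Hurwitz's theorem gives exponents $i\Omega_N+w_N/N$ with $w_N\to\Gamma(\Omega_0)>0$. This proves the lower bound in Eq.~(\ref{rate}).

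Theorem 1 follows at this point. If $\lambda_*$ is a growing mode of the infinite chain, the ring has exponents converging to it. If it is not, the exponents just found have positive real part for all large $N$. In either case the monodromy matrix $\mathcal M^N$ of the periodic orbit has an eigenvalue outside the unit circle. The unstable manifold theorem gives another solution that approaches the orbit as $t\to-\infty$. This solution has the same energy, which proves the orbital instability.

For the upper bound, take $\ell$ smaller than the real part of every growing mode, and assume $\Gamma_J=\sup_J\Gamma<\infty$. Then $\gamma$ is bounded on $J$. The meromorphic functions $S_{++}$, $S_{--}$, and $S_{+-}S_{-+}$ therefore have no poles on $iJ$, and Eq.~(\ref{gamma}) extends to all of $J$ by continuity.

Suppose that, along a subsequence, there are exponents with $\im\lambda_N\in J$ and $\Gamma'/N\le\re\lambda_N\le\ell$, where $\Gamma'>\Gamma_J$. By the choice of $\ell$ we have $\re\lambda_N\to0$, so we may assume $\lambda_N\to i\Omega$. Any pole of $(1-K_\lambda)^{-1}$ at $i\Omega$ has finite order, and $|\lambda_N-i\Omega|\ge\Gamma'/N$. Thus Eq.~(\ref{det}) applies, and $S(\lambda_N)$ is polynomially bounded in $N$. Dividing by $e^{(z_++z_-)N}$ gives
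\[
(S_{++}e^{-z_+N}-1)(S_{--}e^{-z_-N}-1)-S_{+-}S_{-+}e^{-(z_++z_-)N}\to0 .
\]
Any limit point $(X_+,X_-)$ of the pair $e^{i\delta_\pm-z_\pm N}$ then solves Eq.~(\ref{secular}) with $|X_\pm|\le e^{-\Gamma'/v_\pm}$. This forces $\Gamma'\le\Gamma(\Omega)\le\Gamma_J$, a contradiction. If the infinite chain has no growing mode, there are no exponents with $\re\lambda\ge\ell$ for large $N$. Part (ii) is proved.

The frequency $\Omega=0$ is never regular, because of the translation mode $R'$. It does not make $\Gamma_J$ infinite if the pole there has order at most two. The coefficient of $\lambda^{-2}$ has its range in the span of $R'$, while $\int WR'\,dx=0$ and $\rho_\pm=O(\lambda)$. So $S$ stays bounded.

\emph{The number of unstable modes.} Fix a regular $\Omega$ with $\gamma>0$, and treat $\theta_\pm$ as free parameters. Let $n_+$, $n_0$, and $n_-$ count the zeros of $D$ in the window $0\le\im w\le1$ with positive, zero, and negative real part. Denote their averages over the two phases by $\langle\cdot\rangle$. The symmetry $w\mapsto-\bar w$ gives $n_+=n_-$.

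An exponential sum with real exponents spanning an interval of length $d$ has $Ld/2\pi+O(1)$ zeros in a horizontal strip of height $L$~\cite{Langer}. A shift of $w$ by $iy$ is the same as a shift of the phases by $y(1/2v_+,1/2v_-)$, which preserves the average. Hence
\begin{equation}
\langle 2n_++n_0\rangle=\frac1{2\pi}\Big(\frac1{v_+}+\frac1{v_-}\Big).
\label{total}
\end{equation}
By Eq.~(\ref{secular}), imaginary zeros occur when the shifted phases cross the curve $\tan\theta_+\tan\theta_-=-b^2$. This curve is a graph over $\theta_+=\theta$ with slope
\[
p(\theta)=\frac{b^2}{\sin^2\theta+b^4\cos^2\theta},\qquad \int_0^\pi p\,d\theta=\pi .
\]
The mean number of crossings is the area swept by the curve during the shift, counted with multiplicity and divided by $\pi^2$. Together with Eq.~(\ref{total}), this gives
\begin{equation}
\langle n_0\rangle=\frac1{2\pi^2}\int_0^\pi\Big|\frac p{v_+}-\frac1{v_-}\Big|\,d\theta,\qquad
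\langle n_+\rangle=\frac1{2\pi^2}\int_0^\pi\min\Big\{\frac p{v_+},\frac1{v_-}\Big\}\,d\theta .
\label{means}
\end{equation}

To transfer this count to the ring, call $(\Omega,\theta_+,\theta_-)$ good if every zero in the window is simple, lies off the edges of the window, and has $X_\pm e^{i\delta_\pm}\ne1$. The good set is open, and it has full measure for the following reasons. On the curve $D=0$, the variable $X_-$ is a M\"obius function of $X_+$. The derivative $dD/dw$ is a rational function of $X_+$ that equals $-1/v_-$ at $X_+=0$. The first and third conditions thus exclude finitely many points $(X_+,X_-)$, and each corresponds to at most a line segment of phases. The second condition excludes only countably many points on each line in the shift direction.

On a compact part of the good set and for large $N$, Rouch\'e's theorem gives exactly one exponent near each zero of $D$. Its real part has the same sign as that of the zero. For an imaginary zero this follows from uniqueness and the symmetry $\lambda\mapsto-\bar\lambda$ of the exponents. A given exponent belongs to the window only for a set of $\Omega$ of length at most $1/N$. Integrate over $\Omega$, use Eq.~(\ref{equi}), and exhaust the good set. Including complex conjugates, the number of distinct multipliers of each type $k\in\{+,0,-\}$ is at least
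\[
2N\int_0^{\pi c}\langle n_k\rangle\,d\Omega-o(N).
\]
By Eqs.~(\ref{q}) and (\ref{total}), these three lower bounds add up to $2N-o(N)$. There are only $2N-2$ multipliers, so each bound is asymptotically exact. Equation~(\ref{means}) now gives part (i).

\emph{The shape of the growing wave.} Consider an unstable exponent with $\re\lambda=O(1/N)$ whose frequency lies in a compact regular set on which $\gamma>0$. Equations~(\ref{green}) and (\ref{system}) give, for the periodic eigenfunction on $0\le x\le N$,
\begin{equation}
Y(x)=\xi_+e^{z_+x}+\xi_-e^{z_-x}+O\big(|\xi|e^{-2a\min(x,N-x)}\big).
\label{shape}
\end{equation}
Since $S^N\xi=\operatorname{diag}(e^{z_+N},e^{z_-N})\xi$ and both off-diagonal entries stay away from zero, $|\xi_+|$ and $|\xi_-|$ are comparable. Away from the pulse, the real perturbation thus consists of two slowly growing phonons with wave numbers $k_1=q_+$ and $k_2=2\pi-q_-$. By Eq.~(\ref{q}) they obey
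\begin{equation}
\omega(k_1)+\omega(k_2)=c\,(k_1+k_2-2\pi),\qquad \omega(k)=2\sin(k/2).
\label{pair}
\end{equation}

\emph{High energies in the $\beta$ model.} It remains to exclude the growing mode $\lambda_*$ when $V'(r)=r+r^3$ and $c\ge2$. Put $R_0=R(0)$ and $P=(1+R_0^2)/c^2$, so that $V'(R_0)=c^2PR_0$. Equation~(\ref{profile}) gives $P\ge1$ and $c^2R''=\Delta V'(R)\ge-2V'(R_0)$. Hence $R\ge R_0(1-Px^2)$, and $V'(R)\ge V'(R_0)(1-Px^2)^3$ for $|x|\le P^{-1/2}$. Inserting this in Eq.~(\ref{profile}) at $x=0$, we get
\[
1\ge P\int_{|x|\le P^{-1/2}}(1-|x|)(1-Px^2)^3dx=\frac{32}{35}\sqrt P-\frac14 .
\]
Therefore $P<15/8$ and $\max W=3R_0^2<45c^2/8-3$.

For $\lambda>0$, real $q$, and $\omega=2\sin(q/2)$,
\[
|(\lambda-icq)^2+\omega^2|=|\lambda-i(cq-\omega)|\,|\lambda-i(cq+\omega)|
\ge\lambda^2+c^2q^2-\omega^2\ge\lambda^2+(c^2-1)\omega^2 .
\]
Thus $|g_\lambda(iq)|\le(\lambda^2/4+c^2-1)^{-1}$. A growing mode gives a nonzero $L^2$ solution of $Y=G_\lambda*(WY)$, so it requires $\lambda^2/4+c^2-1\le\max W$. This implies $\lambda/c<\sqrt{37/2}<4.302$.

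On the other hand, $\sinh2.175<4.35$, so $c\ge2$ implies $\kappa>4.35$. Then $\cosh(\eta/2)=[1+\tanh^2(\kappa/2)]^{1/2}>1.396$, while $\eta<2\ln(1+\sqrt2)<1.763$. Equation~(\ref{star}) gives $\lambda_*/c>4.309$. So $\lambda_*$ is not a growing mode, and the proof of Theorem 2 is complete.

\section{conclusion and discussions}
We have shown that a single-humped solitary wave in a hardening chain with $3\beta\ne2\alpha^2$ is unstable on every sufficiently long ring, whatever its amplitude. If the wave has no growing mode on the infinite chain, the instability comes from the phonon pairs of Eq.~(\ref{pair}). The number of unstable modes and their largest growth rate then follow Eqs.~(\ref{count}) and (\ref{rate}). On the infinite chain each phonon meets the pulse once. On the ring the pulse returns after a time of order $N$ and amplifies the pair again, which accounts for the scale $1/N$. In particular, for $\alpha>0$ the low-energy single-pulse waves that are asymptotically stable on the line~\cite{FP} are unstable on all long rings under condition~(\ref{pot}).

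For differential equations, the convergence of long-period spectra to those of a solitary wave was studied in Refs.~\cite{Gardner,YZ}. For equations of Korteweg-de Vries and Euler-Korteweg type, single-pulse periodic waves near the soliton limit inherit the stability of the soliton under perturbations of the same period~\cite{BMR}, although two-pulse waves are unstable~\cite{Courant}. Theorem 1 shows that this inheritance fails in FPU chains even for a single pulse. The picture of finite-size instability by colliding extended modes is due to Mar\'in and Aubry~\cite{MA}, and growth by repeated mixing of positive and negative frequencies is familiar from black hole lasers~\cite{CJ}. Testing integrability on resonant amplitudes goes back to Zakharov and Schulman~\cite{ZS}. Equation~(\ref{residue}) is such a test with two of the four waves taken from the tail of the pulse, which makes it exact at any amplitude.

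Equation~(\ref{shape}) also suggests an interpretation of the simulations in Ref.~\cite{Yuan}. Two phonons of comparable amplitude form a carrier with a periodic envelope. This is the form taken by the fitted cnoidal wave when its elliptic parameter tends to zero, and values of that parameter as small as $2\times10^{-5}$ were reported. The identification is not proved, since our $N_0$ is not explicit and those simulations have $N=100$. Our results also concern only the onset of the instability. The later periodic exchange of energy and the final collapse of the pulse remain to be derived.

\end{document}
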